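\documentclass[a4paper,11pt,leqno]{amsart}

\usepackage{amssymb,latexsym}
\usepackage[T1]{fontenc}
\usepackage{tikz}

\newcommand{\C}{{\mathcal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{1}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\RPB}{\mathsf{RPB}}
\newcommand{\Turb}{\mathsf{Turb}}
\newcommand{\Zed}{{\mathbb Z}}
\newcommand{\m}{^{-1}}

\newtheorem{THEO}{Theorem}
\newtheorem{LEM}{Lemma}
\newenvironment{DEF}{\par\smallskip\noindent{\sc Definition.}}{\par\smallskip}
\newenvironment{NOT}{\par\smallskip\noindent{\sc Notation.}}{\par\smallskip}
\newenvironment{REM}{\par\smallskip\noindent{\sc Remark.}}{\par\smallskip}
\newenvironment{PROOF}{\par\noindent{\sc Proof.}}{$\,\Box$\par\smallskip}

\title{Bridges, Twists and Turban Tangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

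\begin{document}

\begin{abstract}
We give a short proof of Brugui\`eres' theorem that turban tangles
form the free turban category. A tangle diagram, once divided into
overpasses and underpasses, defines a ribbon pure braid, which can be
evaluated in any category with a twist. We show that the ambiguities
of this construction are controlled by one move, that of pushing a
bridge along a loop. The argument treats all turban tangles at once.
It also shows that one of the axioms of a turban category is
redundant: in a sovereign category, every self-dual twist is
ambidextrous.
\end{abstract}

\maketitle

\begin{verse}
`What's the good of Mercator's North Poles and Equators,\\
Tropics, Zones, and Meridian Lines?'\\
So the Bellman would cry: and the crew would reply\\
`They are merely conventional signs!'
\end{verse}
\hfill{\small Lewis Carroll, \emph{The Hunting of the Snark}}

\tableofcontents

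\section*{Introduction}

By Shum's theorem \cite{Sh}, a ribbon tangle can be evaluated in any
tortile category. Brugui\`eres \cite{Br} discovered that for a large
class of tangles no braiding is needed. These are the \emph{turban}
tangles, whose ends are paired in a planar way; they include all links
and string links. He defined twists on arbitrary monoidal categories,
singled out the \emph{turban categories}, and showed that turban
tangles form the free one \cite[Theorem 4]{Br}. Our purpose is to give
a simpler proof of that theorem.

The proof in \cite{Br}, which is the only one I know of, goes through
larger and larger classes of tangles. Pure braids are treated by
checking the relations of Markov's presentation. String link diagrams
are made right-handed, and their extrema are pulled to the top and
bottom lines. The argument is then adapted, in outline, to other
systems of arcs, and lastly to closed components. Each stage brings new
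choices, and the agreement of the right-handed and left-handed
constructions (\emph{ambidexterity}) is taken as an axiom.

\medskip
We replace these stages by one formula. Cut a diagram of a turban
tangle into overpasses and underpasses. Take a diagram without
crossings which has the same ends, and cut it by a horizontal line into
an upper half $E$ and a lower half $H$. Some diffeomorphism $\varphi$
of the plane carries $E$ to the overpasses, and another one, $\psi$,
carries $H$ to the underpasses. Then $\varphi\m\psi$ is a ribbon pure
braid, and the value of the tangle is
$$E\,[\varphi\m\psi]\,H\,.$$
The given diagram needs no height function, so it has no extrema to be
moved and no handedness to be corrected. The choice of $\varphi$ and
$\psi$, the choice of the cutting points and the third Reidemeister
move are all settled by the same short computation
(Lemma~\ref{push}).

In section 2 we evaluate ribbon pure braids. The axiom of a twist turns
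out to be the rule for combing a braid, so no presentation of the pure
braid group has to be quoted. Section 3 justifies the formula above. In
section 4 we deduce that ambidexterity is automatic in a sovereign
category; whether the two constructions agree was left open in
\cite[section 4]{Br}. Section 5 contains the universal property
(Theorem~\ref{main}). We take the definitions from \cite{Br}, but none
of its results. The classical facts we rely on are listed in section 1.

\medskip
Overpasses and underpasses are an old device \cite{Sch,CF}. Section 3
is modelled on Birman's stable equivalence theorem for plats \cite{Bi}
(see \cite{Ko} for framed links), and our pushes belong to Hilden's
group \cite{Hi}, although we use neither Birman's theorem nor Hilden's
generators. Section 2 is Artin's combing \cite{Ar}; presentations of
pure braid groups by Dehn twists and lantern relations were given by
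Margalit and McCammond \cite{MM}. Representations of pure braids and
knot invariants without a braiding were obtained independently of
\cite{Br} by Staic \cite{St}, and the two settings are compared in
\cite{PSV}.

\section{Conventions and notations}

\subsection{Twisted categories}
Monoidal categories are small and strict. We omit identity factors, and
tensor signs in subscripts: on $X\otimes Y\otimes Z$, the symbol
$\theta_{XY}$ stands for $\theta_{X\otimes Y}\otimes\id_Z$.

A \emph{twist} of a monoidal category $\C$ is a natural automorphism
$\theta$ of the identity functor such that $\theta_I=\id_I$ and, on
$X\otimes Y\otimes Z\otimes W$,
\begin{equation}\tag{TW}
\theta\m_{XY}\,\theta_{XYZ}\,\theta\m_{YZ}\,\theta_{YZW}\,\theta\m_{ZW}
=\theta\m_{ZW}\,\theta_{YZW}\,\theta\m_{YZ}\,\theta_{XYZ}\,\theta\m_{XY}\,.
\end{equation}

In a \emph{sovereign} category each object $X$ has a chosen two-sided
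dual $X^*$, with structure morphisms
\begin{gather*}
e_X:X\otimes X^*\to I,\qquad h_X:I\to X^*\otimes X,\\
\eps_X:X^*\otimes X\to I,\qquad \eta_X:I\to X\otimes X^*,
\end{gather*}
and the two duality functors coincide as monoidal functors. A twist is
\emph{self-dual} if $\theta_{X^*}=(\theta_X)^*$. In that case, for all
$g:X\otimes Y\to I$ and $k:I\to X\otimes Y$,
\begin{equation}\tag{SD}
g\,\theta_{XY}=g,\quad g\,\theta_X=g\,\theta_Y,\qquad
\theta_{XY}\,k=k,\quad \theta_X\,k=\theta_Y\,k\,.
\end{equation}
The first identity is naturality. For the second, write
$g=e_X(\id_X\otimes u)$ with $u:Y\to X^*$, and move $\theta$ across
$e_X$ and $u$. The other two are dual.

\subsection{Tangles}
Tangles are oriented ribbon tangles. Their diagrams are drawn in a
square $\Sigma$, with the blackboard framing, and composed upwards. By
the framed Reidemeister theorem, isotopy of tangles is generated by
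isotopy of $\Sigma$, the moves R2 and R3, and the cancellation of two
consecutive curls of opposite signs (see \cite{FY,Tu}).

A tangle is \emph{turban} if any two distinct components cross an even
number of times. Equivalently, no two arcs have interlaced ends on
$\partial\Sigma$. Turban tangles coloured by a set $\Lambda$ form a
monoidal category $\Turb[\Lambda]$, whose objects are words in the
letters $[+]_\lambda$, $[-]_\lambda$.

When $\C$ is sovereign and $\Lambda=\Ob\,\C$, we read $[+]_X$ as $X$,
$[-]_X$ as $X^*$, and elementary caps and cups as $e,\eps,h,\eta$. A
diagram with neither crossings nor closed components then defines a
morphism of $\C$, which is invariant under planar isotopy by the zigzag
identities. We denote the diagram and the morphism by the same letter.

\subsection{Braids and Dehn twists}
Fix points $p_1,\dots,p_n$ on the middle horizontal line of $\Sigma$,
which we call the \emph{equator}. The group $\RPB_n$ of ribbon pure
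braids is the group of isotopy classes of diffeomorphisms of $\Sigma$
fixing $\partial\Sigma$, each $p_i$, and the upward direction at each
$p_i$. For an interval $J\subset\{1,\dots,n\}$, the full twist $t_J$ of
the ribbons in $J$ is the Dehn twist about a convex curve surrounding
these points. We put $t_\emptyset=1$, and we denote unions of
consecutive intervals by juxtaposition. We need three standard facts
\cite{Ar,FM}.

\smallskip
(B1) \emph{Pushes.} Let $N$ be a disc containing some of the $p_i$. A
\emph{push of $N$} is a braid obtained by carrying $N$ along a loop
which avoids the other points, while turning it a whole number of
times. The pushes of $N$ form a group, generated by the Dehn twist
about $\partial N$ and the pushes along any generating set of loops. Up
to twists about $\partial N$, the push along a simple loop is
$(\tau\tau'^{-1})^{\pm1}$, where $\tau$, $\tau'$ are the Dehn twists
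about the outer and inner boundaries of the annulus swept out by $N$.
The pushes of single points generate $\RPB_n$.

\smallskip
(B2) \emph{Combing.} The kernel of the map $\RPB_n\to\RPB_{n-1}$ which
forgets the last strand is $F_{n-1}\times\Zed$. With $W=\{n\}$, the
factor $\Zed$ is generated by $t_W$, and the free group $F_{n-1}$ has
as a basis the pushes $t_{KW}\,t_K\m t_W\m$, where
$K=\{i,\dots,n-1\}$ and $1\le i<n$.

\smallskip
(B3) \emph{The lantern relation.} For consecutive intervals $X,Y,Z$,
$$t_{XYZ}\,t_Xt_Yt_Z=t_{XY}\,t^+_{X,Z}\,t_{YZ}
=t_{YZ}\,t^-_{X,Z}\,t_{XY}\,.$$
Here $t^\pm_{X,Z}$ are the Dehn twists about the two curves which
surround $X$ and $Z$ and pass on one side of $Y$, the sign recording
the side.

\section{Twists and ribbon pure braids}

The following statement is essentially \cite[Theorem 2]{Br}.

\begin{THEO}\label{braids}
The $t_J$ generate $\RPB_n$. If $\C$ is a monoidal category with a
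twist, there is a group morphism $\RPB_n\to\Aut(\otimes^n)$,
$P\mapsto[P]$, which sends $t_J$ to the twist of the tensor product of
the factors indexed by $J$.
\end{THEO}

\begin{PROOF}
Let $G_n$ be the group generated by symbols $t_J$, subject to the
following relations: $t_J$ and $t_K$ commute if $J$ and $K$ are nested
or disjoint, and (TW) holds for any four consecutive non-empty
intervals $X,Y,Z,W$. For $Z=\emptyset$, (TW) follows from the
commutations. These relations hold in $\Aut(\otimes^n)$, so it is
enough to prove that $G_n\simeq\RPB_n$.

The relations also hold in $\RPB_n$. Indeed, (TW) says that
$t\m_{XY}t_{XYZ}t\m_{YZ}$ commutes with $t\m_{ZW}t_{YZW}t\m_{YZ}$. By
(B3) these are $t^+_{X,Z}$ and $t^-_{Y,W}$, up to factors
$t_X,t_Y,t_Z,t_W$ which commute with all the terms; and the two curves
are disjoint. So we have a morphism $G_n\to\RPB_n$.

Let $W=\{n\}$, and let $U\subset G_n$ be generated by the $n$ elements
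$x_K=t_{KW}t_K\m$, where $K$ is a final interval of
$\{1,\dots,n-1\}$, possibly empty. As $x_\emptyset$ is central, (B2)
shows that $U$ maps isomorphically onto the kernel of
$\RPB_n\to\RPB_{n-1}$. If $J\subset\{1,\dots,n-1\}$, then $t_J$
commutes with $x_K$ unless $J=XY$ and $K=YZ$ with $X$, $Y$ non-empty.
In that case we substitute $t_{XYZ}=t_{XYZW}\,x\m_{XYZ}$ and
$t_{ZW}=x_Zt_Z$ in (TW), and get
$$t\m_{XY}\,\bigl(x\m_{XYZ}\,x_{YZ}\,x\m_Z\bigr)\,t_{XY}
=x\m_Z\,x_{YZ}\,x\m_{XYZ}\,.$$
Since $t_{XY}$ commutes with $x_{XYZ}$ and $x_Z$, both conjugates
$t_J^{\pm1}x_Kt_J^{\mp1}$ lie in $U$. Hence every element of $G_n$ is
the product of an element of $U$ and an element coming from $G_{n-1}$.
By induction on $n$, the morphism $G_n\to\RPB_n$ is bijective.
\end{PROOF}

We say that consecutive strands of a braid form a \emph{cable} if they
are parallel copies of a single ribbon.

\begin{LEM}\label{cable}
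We have $[P\otimes Q]=[P]\otimes[Q]$. If $P_0$ is obtained from $P$ by
deleting a cable coloured by $Y_1,\dots,Y_r$, then
$$g\,[P]=[P_0]\,g\quad\mbox{and}\quad[P]\,k=k\,[P_0]$$
for all $g:Y_1\otimes\dots\otimes Y_r\to I$ and
$k:I\to Y_1\otimes\dots\otimes Y_r$.
\end{LEM}

\begin{PROOF}
The first assertion is clear on the generators $t_J$. So is the fact
that replacing a strand by $r\ge0$ parallel copies amounts to colouring
it by a tensor product of $r$ objects. Now use naturality in the colour
of that strand.
\end{PROOF}

\section{Twists, duality, and bridge diagrams}

From now on $\C$ is a sovereign category with a self-dual twist, and
tangles are coloured by $\Lambda=\Ob\,\C$.

\begin{DEF}
A \emph{shape} $\Pi=(E,H)$ is an oriented, coloured diagram without
crossings which cuts the equator vertically at points $p_1,\dots,p_n$,
whose upper half $E$ has no local minimum, and whose lower half $H$ has
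no local maximum. The points $p_i$ divide $\Pi$ into \emph{edges}. An
upper edge is a cap or runs to the top of $\Sigma$; a lower edge is a
cup or runs to the bottom.

A \emph{presentation} of shape $\Pi$ of a tangle $T$ is a factorization
$T=EPH$ with $P\in\RPB_n$. Its \emph{value} is the morphism $E[P]H$ of
$\C$.

A \emph{$\Pi$-tangle} is a tangle with the same source and target as
$\Pi$, together with a bijection between its components and those of
$\Pi$ which respects ends and colours. For instance $EPH$ is a
$\Pi$-tangle. Isotopies and presentations of $\Pi$-tangles are required
to respect the bijection.
\end{DEF}

Pushing a finger of an upper edge down across the equator turns $(E,H)$
into a shape $(E',H')$ with two more points. We have $H'=kH$ and
$E'k=E$ up to planar isotopy, where $k$ is a cup on two neighbouring
points. A \emph{refinement} of $\Pi$ is the result of a sequence of
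such moves. A $\Pi$-tangle is also a $\Pi'$-tangle for any refinement
$\Pi'$.

\begin{NOT}
A \emph{right zigzag} on $2m+1$ neighbouring points arrives from below
at the first point, follows the cap $(1,2)$, the cup $(2,3)$, the cap
$(3,4)$, and so on, and leaves upwards from the last point. We write
$\Pi^m$ for the refinement of $\Pi$ in which every point is replaced by
such a zigzag. Note that $\Pi^{m+1}$ refines $\Pi^m$, and that
$\Pi'^m$ refines $\Pi^m$ whenever $\Pi'$ refines $\Pi$.
\end{NOT}

\begin{THEO}\label{shapes}
{\rm (a)} A $\Pi$-tangle has a presentation of shape $\Pi^m$ for all
large~$m$.

{\rm (b)} To every shape $\Pi=(E,H)$ and every isotopy class of
$\Pi$-tangles $T$ one can attach a morphism $v_\Pi(T)$ of $\C$, in such
a way that
$$v_\Pi(EPH)=E[P]H\,,\qquad
v_{\Pi'}(T)=v_\Pi(T)\ \mbox{ if $\Pi'$ refines $\Pi$.}$$
\end{THEO}

\subsection*{Proof of Theorem \ref{shapes}}

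We begin with the computation on which the proof rests. By a push of a
cap or cup we mean a push of a thin disc around it.

\begin{LEM}\label{push}
If $Q$ is a push of a cap of $E$, then $E[Q]=E$. If $Q$ is a push of a
cup of $H$, then $[Q]H=H$.
\end{LEM}

\begin{PROOF}
The two cases are symmetric. Let $c$ be a cap from $p_a$ to $p_b$, with
$a<b$, and let $A$ be the interval strictly between $a$ and $b$. The
caps under $c$ define a morphism $g$ from the colours of $A$ to $I$,
and $E$ factors through $G=c\,g$. The braids $Q$ such that $G[Q]=G$
form a group, so it suffices to consider generators. By (B1) we may
take them of two kinds.

The first kind consists of the Dehn twist around $c$ and the pushes
along loops which avoid the segment of the equator spanned by $A$. Here
$A$ is a cable. Once it is deleted, the strands $a$ and $b$ form a
cable, and once these are deleted the braid is trivial. So $G[Q]=G$ by
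Lemma~\ref{cable}.

For the second kind, write $A=A_1A_2$ with $A_1$, $A_2$ non-empty, and
take the simple loop which goes down from $c$ and around $A_1$. Put
$X=\{a\}A_1$, $Y=A_2$ and $Z=\{b\}$. By (B1) we may take
$Q=t^\pm_{X,Z}\,t\m_{A_1}$, the outer curve passing above $Y$. Let
braids act on $\Hom(X\otimes Y\otimes Z,I)$ by composition, each
interval standing for the product of its colours. By (SD), $t_{XYZ}$
acts trivially, $t_{XY}$ acts as $t_Z$, and $t_{YZ}$ acts as $t_X$. By
(B3), therefore, $t^\pm_{X,Z}$ acts as $t_Y$. Thus
$$G\,[t^\pm_{X,Z}]=G\,[t_{A_2}]=G\,[t_{A_1}]\,,$$
where the last equality is (SD) for $g$.
\end{PROOF}

\begin{DEF}
Let $D$ be a diagram of a $\Pi$-tangle. A \emph{$\Pi$-marking} of $D$
is a parametrization $f:\Pi\to D$, respecting ends, orientations and
the bijection of components, such that at each crossing the upper
branch comes from the interior of an upper edge, and the lower branch
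from the interior of a lower edge. The images of the upper and lower
edges are the \emph{overpasses} and the \emph{underpasses}.
\end{DEF}

Markings exist as soon as $\Pi$ has enough points on each component.
Indeed, place a short overpass at each crossing and at each top end of
$D$. Each further short overpass adds two points to a component, and
the parity of the number of points on a component is dictated by its
ends.

A marking embeds $E$ in $\Sigma$, and $E$ is a union of disjoint arcs,
each having at most one end on $\partial\Sigma$. So $f|_E$ extends to a
diffeomorphism $\varphi$ of $\Sigma$ fixing $\partial\Sigma$. Likewise
$f|_H$ extends to a diffeomorphism $\psi$. Both send $p_i$, with its
upward direction, to $f(p_i)$, with the direction of the overpass.
Hence
$$P=\varphi\m\psi\in\RPB_n\,.$$
We call $P$ \emph{a braid of the marking}.

\begin{LEM}\label{plat}
If $P$ is a braid of a marking of $D$, then $D$ represents $EPH$. Every
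presentation arises in this way.
\end{LEM}

\begin{PROOF}
Bend $EPH$ so that $H$ lies flat in a plane behind $\Sigma$, $E$ lies
flat in a plane in front of $\Sigma$, and the braid runs from the one
plane to the other. Straighten the braid by an isotopy which preserves
the planes parallel to $\Sigma$ and fixes the front one. This replaces
$H$ by $P(H)$. So $EPH$ is represented, with its framing, by $E$ drawn
over $P(H)$, and this diagram is $\varphi\m(D)$. Conversely, any
$P\in\RPB_n$ has a representative which is the identity near the $p_i$
and makes $P(H)$ transverse to $E$ elsewhere. Then $E$ drawn over
$P(H)$ is a marked diagram with braid $P$.
\end{PROOF}

This proves assertion (a). For (b) we use the following move. Suppose
that a disc meets the overpasses in exactly one whole overpass and one
segment of another. A \emph{slide} moves the segment to the other side
of the whole overpass. Slides of underpasses are defined in the same
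way. Here are two examples, with the overpasses drawn thick.

\begin{center}
\begin{tikzpicture}[scale=.62]
\foreach \x/\y in {0/-1.2,4.6/1.2}{
 \begin{scope}[xshift=\x cm]
  \draw (0,-1.2) .. controls (\y,-.6) and (\y,.6) .. (0,1.2);
  \draw (-.35,0)--(.35,0);
  \draw[line width=1.8pt] (-1.6,0)--(-.35,0) (.35,0)--(1.6,0);
  \fill (-.35,0) circle (3.5pt);
  \fill (.35,0) circle (3.5pt);
 \end{scope}}
\node at (2.3,0) {$\leftrightarrow$};
\node at (2.3,-1.9) {\small a jump};
\foreach \x/\y in {10.4/1.1,15/-1.1}{
 \begin{scope}[xshift=\x cm]
  \draw (-1.2,-1.2)--(1.2,1.2) (-1.2,1.2)--(1.2,-1.2);
  \draw[line width=1.8pt] (-.27,-.27)--(.27,.27);
  \draw[line width=1.8pt]
       (-1.6,0) .. controls (-.9,\y) and (.9,\y) .. (1.6,0);
  \fill (-.27,-.27) circle (3.5pt);
  \fill (.27,.27) circle (3.5pt);
 \end{scope}}
\node at (12.7,0) {$\leftrightarrow$};
\node at (12.7,-1.9) {\small the move R3};
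\end{tikzpicture}
\end{center}

\begin{LEM}\label{slide}
The value $E[\varphi\m\psi]H$ depends only on the marked diagram. It is
unchanged by isotopies of $\Sigma$, by isotopies of the overpasses
alone or the underpasses alone (fixing their ends and the directions
there), and by slides.
\end{LEM}

\begin{PROOF}
Two choices of $\varphi$ differ by a diffeomorphism which fixes $E$.
Cutting $\Sigma$ along the edges which run to the top leaves a disc,
and in that disc the diffeomorphism is a ribbon pure braid of the caps.
By (B1) it is a product of pushes of caps, and Lemma~\ref{push}
applies. The same holds for $\psi$. The isotopies do not change the
class of $\varphi\m\psi$.

Consider a slide of $f(c')$ across $f(c)$, and pull it back by
$\varphi$. Carry the cap $c$ to the far side of the segment of $c'$,
along a path which avoids the other edges of $E$; this is possible
because their complement is connected. Then bring $c$ straight back,
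so that it drags the segment with it. This push $Q$ of $c$ performs the
slide, up to isotopy. So $\varphi$ is replaced by $\varphi Q$, and
Lemma~\ref{push} applies again. Underpasses are treated symmetrically.
\end{PROOF}

\begin{LEM}\label{refine}
If $\Pi'$ refines $\Pi$, every $\Pi$-marking of $D$ has the same value
as some $\Pi'$-marking of $D$.
\end{LEM}

\begin{PROOF}
We may assume that $H'=kH$ and $E'k=E$. Identify $\Pi'$ with $\Pi$ so
that $k$ becomes a short segment of an upper edge whose image contains
no crossing. Then $f$ is also a $\Pi'$-marking. Choose $\varphi'$
extending $f$ on $E'\cup k$, and $\psi'$ extending $f$ on $H'$. The
braid $P'=\varphi'^{-1}\psi'$ fixes $k$, so the two new strands form a
cable. Forgetting the two new points turns $P'$ into a braid $P$ of the
original marking. By Lemma~\ref{cable},
$E'[P']kH=E'k[P]H=E[P]H$.
\end{PROOF}

\begin{LEM}\label{beads}
Given $D$, if $\Pi$ has enough points on each component, then all
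$\Pi$-markings of $D$ have the same value.
\end{LEM}

\begin{PROOF}
Think of the preimages of the crossings as beads threaded on $\Pi$,
the upper beads lying on upper edges and the lower beads on lower
edges. Two markings which have the same beads on each edge, in the same
order, differ by an isotopy of $\Sigma$ preserving $D$. Moreover, the
first or last bead of an edge may \emph{jump} across the adjacent edge,
provided that this edge carries no bead. Indeed, once the image of the
empty edge has been shrunk and brought near the crossing, the jump is a
slide, as in the picture. It remains to connect any two arrangements of
the beads by jumps.

On an arc, move the beads one after the other as far back as they will
go. The result does not depend on the initial arrangement. On a circle,
choose a bead $b$ and move the following ones back towards $b$ in the
same way. The result depends only on the edge carrying $b$, and the
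beads now fill consecutive edges. If the circle has more edges than
beads, the edge preceding $b$ is empty. So $b$ can jump backwards, and
by repeating the process we bring it to any edge of its kind.
\end{PROOF}

Let $v_\Pi(D)$ be the value of any $\Pi^m$-marking of $D$, for $m$
large. It is well defined by Lemmas \ref{refine} and \ref{beads}. To
check invariance under a Reidemeister move, we may take $m$ as large as
we like and choose the marking to suit the move.

For R2, let the upper strand lie in an overpass and the lower strand in
an underpass. The move is then an isotopy of the overpasses.

For R3, let the top strand lie in an overpass and the bottom strand in
an underpass, and give the middle strand one short overpass, where it
crosses the bottom strand. The move is then a slide.

For two opposite curls, put one marked point on the loop of each. A
curl marked in this way is obtained from a straight strand by applying
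to the underpass a Dehn twist about the marked point. So the two
diagrams have braids $P$ and $t_{\{i\}}t\m_{\{j\}}P$, with $p_i$ and
$p_j$ on the same component. The values agree, because the twist of one
strand commutes with $[P]$, and passes across caps and cups by (SD).

Thus $v_\Pi$ is an isotopy invariant of $\Pi$-tangles. The first
formula of (b) follows from Lemmas \ref{plat} and \ref{refine}. The
second follows from Lemma~\ref{refine}, since $\Pi'^m$ refines
$\Pi^m$. $\Box$

\section{String links and ambidexterity}

By a \emph{small circle} of a shape we mean a component formed by a cup
and a cap on the same two neighbouring points.

\begin{LEM}\label{reduce}
Let $\Pi=(E,kH)$ be a shape, where $k$ is a cup on two neighbouring
points. Suppose that $k$ is not part of a small circle, and that its
two adjacent edges do not both run to the top. Then $\Pi$ refines a
shape with lower half $H$.
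\end{LEM}

\begin{PROOF}
The diagram $Ek$ has no closed component and no arc with both ends at
the top. So it is isotopic to a diagram without local minima.
\end{PROOF}

A \emph{string link} is a tangle without closed components which joins
the $i$-th bottom end to the $i$-th top end for every $i$. A
\emph{right contraction} joins three neighbouring strands into one, by
a cap on the first two and a cup under the last two. On
$\End(\otimes^n)$ the corresponding operation gives these strands the
colours $X,X^*,X$ and composes with $e_X$ and $h_X$. \emph{Left
contractions} are the mirror images.

Brugui\`eres' invariant $\overrightarrow{S}\in\End(\otimes^n)$ of an
upward oriented string link $S$ is characterized by two rules: it
extends $P\mapsto[P]$, and it commutes with the right contractions
whose middle strand is trivial. At most one invariant obeys these
rules, by Theorem~\ref{shapes}(a). The invariant $\overleftarrow{S}$ is
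characterized in the same way by left contractions, and the twist is
called \emph{ambidextrous} if the two always agree.

\begin{THEO}\label{ambi}
All presentations of a coloured string link $S$ have the same value
$[S]$, and $[S]=\overrightarrow{S}=\overleftarrow{S}$. In particular,
every self-dual twist of a sovereign category is ambidextrous.
\end{THEO}

\begin{PROOF}
Applying Lemma~\ref{reduce} repeatedly to an innermost cup, we see that
the shape of any presentation of $S$ refines the shape made of $n$
vertical lines. The first assertion follows from
Theorem~\ref{shapes}.

The morphism $[S]$ is natural in the colours, since a morphism can be
slid along a component. It does not change if an upward strand coloured
by $X^*$ is read as a downward strand coloured by $X$. Indeed, in a
right zigzag this only replaces one right dual of $X^*$ by another, and
the isomorphism between the two commutes with $[P]$. Since a
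contraction of a presentation is again a presentation, $S\mapsto[S]$
commutes with all right and left contractions.
\end{PROOF}

Let $\Pi=(E,H)$ be any shape and $S$ a string link on its points. A
presentation of $S$ by right zigzags gives a presentation of $ESH$ of
shape $\Pi^m$, so
\begin{equation}\tag{$*$}
v_\Pi(ESH)=E[S]H\,.
\end{equation}
By Theorem~\ref{shapes}(a), every $\Pi$-tangle is of the form $ESH$.

\section{Turban categories}

It remains to deal with closed components. Let $S$ be a coloured string
link on $n+2$ strands, whose strands $i$ and $i+1$ have colours $Y$ and
$Y^*$. Write $e_j,h_j,\eps_j,\eta_j$ for the duality morphisms of $Y$
placed at the positions $j$, $j+1$. Let $\sigma_j$ be the elementary
crossing, and $\beta_i=\sigma_i\sigma_{i+1}$. The \emph{weak
sphericity} and \emph{weak interchange} conditions require that, for
all such $S$,
\begin{align}
\tag{Sph} e_i\,[S]\,\eta_i&=\eps_i\,[\sigma_iS\sigma_i\m]\,h_i
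&&(1\le i\le n+1),\\
\tag{Int} e_i\,[S]\,\eta_i&=e_{i+1}\,[\beta_iS\beta_i\m]\,\eta_{i+1}
&&(1\le i\le n).
\end{align}
The \emph{strong} conditions allow in addition an endomorphism of $Y$
on the closed component. A \emph{turban category} is a sovereign
category with an ambidextrous twist which satisfies the strong
conditions.

\begin{REM}
In \cite{Br} these conditions are displayed as drawings. Our formulas
are written from the accompanying text and from step 3 of the proof of
Theorem~4 there, rather than from the drawings. The choice of crossings
plays no part below. We only use that $S$ is arbitrary and that the two
sides describe the same tangle, the small circle of the shape being
reversed in (Sph), and moved by one place in (Int).
\end{REM}

The category $\Turb[\Lambda]$ is a turban category: there $[S]$ is a
cable of $S$, and the conditions are isotopies. We now show that it is
the free one.

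\begin{THEO}\label{main}
Let $\C$ be a turban category or, more generally, a sovereign category
with a self-dual twist satisfying {\rm (Sph)} and {\rm (Int)}. Put
$\Lambda=\Ob\,\C$. Then the assignment $[+]_X\mapsto X$ extends in
exactly one way to a strict monoidal functor
$$F:\Turb[\Lambda]\to\C$$
which preserves the twist and the dualities.
\end{THEO}

\begin{PROOF}
1) \emph{Uniqueness.} Let $T$ be a turban tangle. Its ends are paired
in a planar way, so $T$ is a $\Pi$-tangle for some shape $\Pi$. By
Theorem~\ref{shapes}(a) it has a presentation $T=EPH$. As $P$ is a
product of twists and their inverses, we must set $F(T)=E[P]H$.

\smallskip
2) \emph{All presentations of $T$ have the same value.} Let $V$ be the
target of $T$, and let $e_V$ be the system of nested caps on
$V\otimes V^*$. A presentation of $T$ with value $u$ gives a
presentation of $e_V(T\otimes\id_{V^*})$ with value
$e_V(u\otimes\id_{V^*})$, and this morphism determines $u$. So we may
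assume that $T$ has no top ends.

By Theorem~\ref{shapes}, a presentation of shape $\Pi$ has value
$v_\Pi(T)$, and this is invariant under refinement. By $(*)$, (Sph) and
(Int), it is also unchanged when a small circle of $\Pi$ is reversed,
or moved past a neighbouring point.

Now take an innermost cup of $\Pi$. If it is part of a small circle,
move that circle to the far right and leave it there. If not, remove
the cup by Lemma~\ref{reduce}. Repeat this with the remaining cups. We
arrive at a shape which consists of disjoint arcs without minima,
joining the ends of $T$, followed by a row of small circles. Finally,
orient these circles clockwise, and sort them according to a fixed
numbering of the closed components of $T$. The resulting shape
$\Pi_0$, with its bijection of components, depends only on $T$. So
every presentation has value $v_{\Pi_0}(T)$.

\smallskip
3) \emph{Functoriality.} In a composite $(E'P'H')(EPH)$, slide the cups
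of $H'$ below the caps of $E$. Then move these cups down through $P$,
and these caps up through $P'$, inserting cables in the two braids.
This preserves the tangle, and by Lemma~\ref{cable} it preserves the
morphism of $\C$. The result is a presentation of the composite, so
$F(T'T)=F(T')F(T)$. Presentations can be juxtaposed, so $F$ is
monoidal. Identities, twists, evaluations and coevaluations are their
own presentations, so $F$ preserves them.
\end{PROOF}

\begin{REM}
Conditions (Sph) and (Int) are also necessary for $F$ to exist, since
their two sides would be images of the same tangle. We used them only
to move closed components. A turban tangle without closed components
therefore has a well-defined value in any sovereign category with a
self-dual twist.
\end{REM}

\end{document}
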